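# Finite Markov measures without quasi-stationarity: Kakutani's criterion, Cuntz representations, and rigidity of invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen studied equivalence, irreducibility and stationarity for the representations of $\mathcal O_N$ attached to quasi-stationary Markov measures. We treat these questions with no assumption on the transition matrices. Our main result is that a conservative σ-finite shift-invariant measure which is absolutely continuous with respect to a finite-state Markov measure, one-sided or two-sided, is finite and Markov. In particular, no finite-state Markov shift has type $\mathrm{II}_\infty$. We also give a deterministic criterion for absolute continuity and singularity, and decompose all Markov representations of $\mathcal O_N$.

## 1. Introduction

Let $\Lambda$ be an alphabet with $N$ letters. We work on $\Lambda^{\mathbb N}$, with $\mathbb N=\{1,2,\dots\}$, or on $\Lambda^{\mathbb Z}$. Write $X_n$ for the coordinates, $\sigma$ for the left shift, $\sigma\mu=\mu\circ\sigma^{-1}$, and $[w]$ for the cylinder of the word $w$ starting at position 1.

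A *Markov measure* $\mu$ is a probability measure under which $(X_n)$ is a possibly inhomogeneous Markov chain. Its transition matrices are $P_n$, and $\mu_n(i)=\mu(X_n=i)$. It is *positive* if it charges every cylinder. Given a second Markov measure $\nu$ with matrices $Q_n$, put
$$h_n(i)=\sum_j\Big(\sqrt{P_n(i,j)}-\sqrt{Q_n(i,j)}\Big)^2 .$$

On $\Lambda^{\mathbb N}$ let $\sigma_i(x)=ix$. Call $\mu$ *monic* if $\sigma_i\mu\sim\mu|_{[i]}$ for every $i$. In that case the operators
$$S_i\xi=\sqrt{d(\sigma_i\mu)/d\mu}\;(\xi\circ\sigma)$$
define a representation $\pi_\mu$ of the Cuntz algebra $\mathcal O_N$ on $L^2(\mu)$ [DJ2].

### Previous results

Dutkay and Jorgensen [DJ1] assume *quasi-stationarity*: the entries of $P_n$ are bounded away from zero and $\sum\|P_{n+1}-P_n\|<\infty$. Their conclusions are that $\mu$ is monic, that $\pi_\mu$ is irreducible, and that two such representations are equivalent or disjoint. If $\sum n\|P_{n+1}-P_n\|<\infty$, they show that $\mu$ is equivalent to a stationary Markov measure.

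*Equivalence.* For tail-trivial chains, the equivalence–singularity dichotomy is due to Lodkin [Lo] and LePage–Mandrekar [LM]. The general criterion of Kabanov, Liptser and Shiryaev [Sh] involves a random series. Avraham-Re'em [A1] obtained the deterministic criterion $\sum_{n,i}h_n(i)<\infty$ when $\liminf_n\mu_n(i)>0$ for all $i$, and the dichotomy under a further mixing condition. Danilenko and Lemańczyk [DL] treated nonatomic positive chains with two states.

*Invariant measures.* Krengel asked whether a nonsingular Bernoulli shift can have type $\mathrm{II}_\infty$, that is, be conservative and ergodic with an equivalent infinite invariant measure. Björklund, Kosloff and Vaes [BKV] proved that it cannot. With an infinite alphabet it can [BV].

For two-sided conservative Markov shifts, Avraham-Re'em [A2], extending [DL], obtained the alternative "equivalent to a stationary Markov measure, or of type $\mathrm{III}_1$". This requires a mixing subshift and Doeblin's condition that the nonzero transition probabilities be bounded below. When $P_n$ converges, the theorems there are stated for two states and for the golden mean shift. The general question of an equivalent invariant measure, not necessarily Markov, is described as unsolved in [A1, §3.2].

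### New results

**Theorem A.** *Let $\mu,\nu$ be Markov measures on $\Lambda^{\mathbb N}$ such that every $\nu$-null cylinder is $\mu$-null. For a sequence $J=(J_n)$ of subsets of $\Lambda$, put*
$$D(J)=\sum_{n\ge1}\sum_{i\in J_n}\mu_n(i)\Big(h_n(i)+\sum_{j\notin J_{n+1}}P_n(i,j)\Big).$$
*If $D(J)<\infty$, then $\lim_n\mu_n(J_n)$ exists. The $\nu$-absolutely continuous part of $\mu$ has mass*
$$\max_{J:\,D(J)<\infty}\ \lim_n\mu_n(J_n).$$
*Thus $\mu\ll\nu$ if and only if this maximum is 1, and $\mu\perp\nu$ if and only if it is 0.*

**Theorem B.** *Let $\mu$ be a Markov measure on $\Lambda^{\mathbb N}$, with $N\ge2$.*

1. *$\mu$ is monic if and only if it is positive and the maximum in Theorem A equals 1 for $Q_n=P_{n+1}$.*
2. *If $\mu$ is monic, then $\pi_\mu=\pi_1\oplus\dots\oplus\pi_s$, where the $\pi_t$ are pairwise inequivalent irreducible representations attached to Markov measures. On the UHF core, $\pi_t$ splits into $d_t$ inequivalent irreducibles, and*
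$$d_1+\dots+d_s\le N.$$
*Every nonempty tuple of positive integers satisfying this inequality occurs.*
3. *For monic Markov measures $\mu,\nu$, the representation $\pi_\mu$ is contained in $\pi_\nu$ if and only if the maximum in Theorem A is 1. They are disjoint if and only if it is 0.*
4. *If $\mu$ is monic and some word containing every letter occurs infinitely often with positive probability, then $\pi_\mu$ is irreducible.*

An invariant measure $m$ is *conservative* if, for every Borel set $B$, $m$-almost every point of $B$ returns to $B$ infinitely often. The following is the main result.

**Theorem C.** *Let $\mu$ be any Markov measure on $\Lambda^{\mathbb N}$ or $\Lambda^{\mathbb Z}$. Every nonzero conservative σ-finite shift-invariant measure $m\ll\mu$ is finite, and is a multiple of a stationary Markov measure.*

No positivity, mixing, convergence or nonsingularity is assumed. Theorem C answers Krengel's question for all finite-state Markov shifts, and its analogue for one-sided shifts. It does not determine the subtype of a type III shift. It yields an explicit existence test.

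**Corollary D.** *A Markov measure $\mu$ admits a nonzero conservative σ-finite invariant measure $m\ll\mu$ if and only if there is a stationary Markov measure $\nu$, vanishing on all $\mu$-null cylinders, with*
$$\sum_{n\ge1}\ \sum_{i:\,\nu[i]>0}h_n(i)<\infty .$$
*On $\Lambda^{\mathbb Z}$ the same convergence is also required for the time-reversed chains.*

*For a positive Markov measure $\mu$ on $\Lambda^{\mathbb N}$, the following are equivalent:*

1. *$\mu$ is equivalent to a conservative σ-finite invariant measure.*
2. *$\mu$ is monic and $\pi_\mu\cong\pi_\nu$ for a positive stationary Markov measure $\nu$.*
3. *$\sum_n\|P_n-P\|^2<\infty$ for a stochastic matrix $P$ with positive entries.*

The equivalence of (2) and (3) already follows from [A1] and [DJ2]. Their equivalence with (1) is new.

Conservativity cannot be dropped in Theorem C. Counting measure on the orbit of $\dots0001000\dots$ is invariant, infinite, and absolutely continuous with respect to the product measure with $\mu_n(1)=2^{-|n|-1}$.

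Theorems A and B are obtained by combining classical tools, notably Sonin's barriers [So]. Theorem C rests on inserting a closed path into a trajectory, and showing that this multiplies $m$ by a constant. The two-sided proof adapts the Hopf argument of [Ko, BKV, A2]. Standard facts of infinite ergodic theory are in [Aa].

## 2. Preliminaries

Let $\mathcal F_n$ and $\mathcal G_n$ be the σ-fields generated by $(X_k)_{k\le n}$ and $(X_k)_{k\ge n}$. The *tail* is $\bigcap_n\mathcal G_n$. On $\Lambda^{\mathbb Z}$ there is also a left tail, and *tail-trivial* means that both are trivial.

We use the Kabanov–Liptser–Shiryaev theorem in the following form ([Sh, VII.6]; see [A1, §4]).

**(KLS)** *Under the hypothesis of Theorem A, the $\nu$-absolutely continuous part of $\mu$ is its restriction to*
$$\Gamma=\Big\{\sum_nh_n(X_n)<\infty\Big\}.$$

The next lemma is classical; see [Se] for (a) and [Lo, LM] for (c).

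**Lemma 1.** *Let $\mu$ be a Markov measure.*

*(a) Each tail is atomic modulo $\mu$, with at most $N$ atoms.*

*(b) Conditioning $\mu$ on a tail event, or on the set of paths in a directed graph on $\Lambda$, gives a Markov measure.*

*(c) Two tail-trivial Markov measures charging the same cylinders are equivalent or singular.*

*(d) If $\mu$ is tail-trivial and $p\ll\mu$ is a probability, then the total variation distance between $p$ and $\mu$ on $\mathcal G_n$ tends to 0.*

*Proof.* (a) For a tail event $A$, put $u_n(i)=\mu(A\mid X_n=i)$. Then $u_n(X_n)=\mu(A\mid\mathcal F_n)\to1_A$ almost surely. Finitely many disjoint tail events of positive measure therefore give, for large $n$, disjoint nonempty sets $\{u_n>1/2\}\subset\Lambda$.

(b) For each $n$, the event is the intersection of an event in $\mathcal F_n$ and one in $\mathcal G_n$. Conditioning on it preserves the independence of these σ-fields given $X_n$.

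(c) On $\Lambda^{\mathbb N}$, apply (KLS) in both directions, noting that $\Gamma$ is a tail event. On $\Lambda^{\mathbb Z}$, apply this to the two halves $(X_k)_{k\ge1}$ and $(X_k)_{k\le1}$, which are independent given $X_1$.

(d) The reverse martingale $\mathbb E_\mu[dp/d\mu\mid\mathcal G_n]$ tends to 1 in $L^1$. ∎

## 3. Proof of Theorem A

The following lemma is a pathwise version of Sonin's barrier theorem [So].

**Lemma 2.** *Let $I$ be a bounded open interval. Let $V_n\subset\mathbb R$, with $n$ in an interval of positive integers, satisfy $|V_n\cap I|\le k$. There are $d_n\in I$ such that, for every sequence $y_n\in V_n$, the indicator $1[y_n>d_n]$ changes value at most $(k+1)\mathcal N$ times. Here $\mathcal N$ is the supremum of the number of pairs $a_1<b_1\le a_2<b_2\le\cdots$ with $|y_{b_r}-y_{a_r}|\ge5^{-k}|I|$.*

*Proof.* For $k=0$, any constant in $I$ works. For $k\ge1$, let $I',I''$ be the second and fourth open fifths of $I$. Say that $n$ has *type* $I'$ if $|V_n\cap I'|=k$; this forces $V_n\cap I\subset I'$. Define type $I''$ likewise. If no time has a type, apply the induction hypothesis to $I'$.

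Otherwise let $t_0$ be the first time having a type, and let $t_{r+1}$ be the first time after $t_r$ of the opposite type. Cut the time interval immediately before $t_1,t_2,\dots$. Within each resulting block, one of $I',I''$ always contains at most $k-1$ points of $V_n$. Apply the induction hypothesis to that interval on that block. In total there are at most $k\mathcal N$ changes inside blocks.

Suppose there is a change from time $t_r-1$ to time $t_r$, with $r\ge1$. If $y_{t_r}\notin I$, then $|y_{t_r}-y_{t_r-1}|\ge|I|/5$. If $y_{t_r}\in I$, then $|y_{t_r}-y_{t_{r-1}}|\ge|I|/5$, because these two times have opposite types. Either way $[t_{r-1},t_r]$ contains a pair of the kind counted by $\mathcal N$. So there are at most $\mathcal N$ changes between blocks. ∎

Suppose $D(J)<\infty$. The expected number of $n$ with $X_n\in J_n$ and $X_{n+1}\notin J_{n+1}$ is finite. Hence $1[X_n\in J_n]$ converges almost surely to an indicator $1_A$. Also $\sum h_n(X_n)1[X_n\in J_n]$ has finite expectation, so $A\subset\Gamma$ modulo $\mu$. Thus
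$$\lim\mu_n(J_n)=\mu(A)\le\mu(\Gamma).$$

To attain equality, put
$$\Pi_n=\prod_{k\ge n}\big(1+h_k(X_k)\big)^{-1},\qquad Y_n=\mathbb E_\mu[\Pi_n\mid\mathcal F_n]=u_n(X_n).$$
Since $\Pi_n\uparrow1_\Gamma$, we have $Y_n\to1_\Gamma$ in $L^1$. Moreover
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]=(1+h_n(X_n))Y_n .$$
So $Y$ is a $[0,1]$-valued submartingale, and $\sum\mathbb E[h_n(X_n)Y_n]\le1$.

Apply Lemma 2 with $I=(1/3,2/3)$, $k=N$ and $V_n=u_n(\Lambda)$, and let $J_n=\{u_n>d_n\}$. Doob's upcrossing inequality, applied to a sufficiently fine finite grid, gives $\mathbb E\mathcal N<\infty$. Hence
$$D(J)\le3+(N+1)\,\mathbb E\mathcal N<\infty .$$
Finally, $\mu_n(J_n)=\mu(Y_n>d_n)\to\mu(\Gamma)$. The theorem follows from (KLS). ∎

**Example.** The sets $J_n$ cannot be omitted, even for monic measures. Take $\Lambda=\{0,1,2\}$ and the uniform initial law. At time $n$, leave state 0 with probability $2^{-n}$, split equally between 1 and 2. From 1 or 2, go to 0 with probability $1/(n+1)$. Otherwise choose between 1 and 2 with weights $(1/2,1/2)$ for $\mu$, and $(1/3,2/3)$ for $\nu$.

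Both measures are carried by the eventually zero sequences and charge each of them, so they are monic and equivalent. But $\mu_n(\{1,2\})\ge2/(3n)$, so $\sum_{n,i}\mu_n(i)h_n(i)=\infty$.

## 4. Proof of Theorem B

**(1)** A monic measure satisfies $\mu(iB)=0\iff\mu(B)=0$, so it is positive. If $\mu$ is positive, each measure $B\mapsto\mu(iB)$ is equivalent to $\sigma\mu$. A positive Markov measure is therefore monic exactly when $\mu\sim\sigma\mu$. By Theorem A, it remains to show that $\mu\ll\sigma\mu$ suffices.

Let $A_1,\dots,A_r$ be the tail atoms, with $r\le N$, and put $\mu^a=\mu(\cdot\mid A_a)$. These are mutually singular tail-trivial Markov measures. They are positive, because the measures $\mu(\cdot\mid X_n=i)$, $i\in\Lambda$, are equivalent on $\mathcal G_{n+1}$. Each $\sigma\mu^a$ is also positive, Markov and tail-trivial.

If $\mu\ll\sigma\mu$, Lemma 1(c) shows that each $\mu^b$ is equivalent to some $\sigma\mu^a$. Different $b$ require different $a$. So there is a permutation $\theta$ with $\sigma\mu^a\sim\mu^{\theta(a)}$ for all $a$, and $\mu\sim\sigma\mu$.

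**(2) and (3)** We recall the description of intertwiners from [DJ2]. Regard vectors as half-densities $\xi\sqrt{d\mu}$. Then $S_i$ is push-forward by $\sigma_i$, and $S_wS_w^*$ is multiplication by $1_{[w]}$. An operator from $L^2(\mu)$ to $L^2(\nu)$ intertwining these projections is multiplication by some $\phi\in L^\infty(\mu\wedge\nu)$. It intertwines $\pi_\mu$ and $\pi_\nu$ exactly when $\phi\circ\sigma=\phi$. Thus containment means $\mu\ll\nu$ and disjointness means $\mu\perp\nu$. Theorem A now gives (3).

The UHF core is generated by the $S_vS_w^*$ with $|v|=|w|$. By the same description, its commutant consists of the bounded tail-measurable functions.

Invariant functions are tail-measurable, and $\sigma^{-1}A_{\theta(a)}=A_a$ modulo $\mu$. The minimal invariant sets $\Omega_1,\dots,\Omega_s$ are therefore the unions of atoms over the cycles of $\theta$. Each $\mu(\cdot\mid\Omega_t)$ is Markov and monic. These measures give the decomposition, with $d_t$ the length of the corresponding cycle.

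Given a tuple with $\sum d_t\le N$, choose a map $\vartheta:\Lambda\to\Lambda$ whose cycles have exactly these lengths. Use the uniform initial law and
$$P_n(i,j)=(1-2^{-n})1[j=\vartheta(i)]+2^{-n}/N .$$
The resulting measure is carried by the sequences with $x_{n+1}=\vartheta(x_n)$ eventually, and charges each of them. It is therefore monic. Its tail atoms are the tail classes of the periodic $\vartheta$-trajectories, so it realizes the tuple.

Taking $\vartheta$ to be the identity, and then a constant, gives two representations which are neither equivalent nor disjoint. So the dichotomy of [DJ1] itself fails in this generality.

**(4)** The event that the word occurs infinitely often is invariant, so it contains some $A=\Omega_t$. Put $u_n(i)=\mu(A\mid X_n=i)$. Apply Lévy's zero–one law at the points $\sigma^kx$. For almost every $x\in A$ and all $k\ge0$, it gives $u_n(x_{n+k})\to1$. Along the occurrences of the word we get $\min_iu_n(i)\to1$. Hence $\mu(A)=\sum_i\mu_n(i)u_n(i)=1$. ∎

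## 5. Proof of Theorem C

The main task is to prove that $m$ is finite. Write $f=dm/d\mu$, which is finite almost everywhere.

### 5.1 Reduction

By Lemma 1(a), each tail is a finite Boolean algebra modulo $m$. The map $\sigma^{-1}$ acts injectively on it, so some power $\sigma^d$ fixes all its atoms. It suffices to prove that $m$ is finite on each tail atom or, on $\Lambda^{\mathbb Z}$, on each intersection of a left and a right tail atom. Restrict $m$ to such a set, condition $\mu$ on it, and regard blocks of $d$ letters as letters. Powers of conservative maps are conservative. So we may assume that $\mu$ is tail-trivial and $m\ne0$.

Conservativity, invariance and tail triviality give, for every word $w$,
$$m[w]>0\iff w\text{ occurs at infinitely many positive times, $\mu$-a.s.}\tag{1}$$

Let $E$ be the graph with vertices $\{i:m[i]>0\}$ and edges $\{ij:m[ij]>0\}$. It is strongly connected by (1). It is also aperiodic: on its path space the cyclic class of $X_1$ is tail-measurable, hence $m$-almost everywhere constant.

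Condition $\mu$ on this path space, which carries $m$. Every edge has positive $m$-measure at every position. By the Markov property, $\mu$ now charges exactly the cylinders of paths in $E$. So does $\sigma\mu$. Both measures are tail-trivial, and $m$ is absolutely continuous with respect to both. Lemma 1(c) gives
$$\sigma\mu\sim\mu .$$
From now on, "a.e." and $\mathbb E$ refer to this $\mu$ unless stated otherwise.

For $s\ge1$, the likelihood ratios of $\sigma^s\mu$ with respect to $\mu$ converge to a positive finite limit. So the product $\prod_{k\ge1}(P_{k+s}/P_k)(x_k,x_{k+1})$ converges to a positive number a.e. It follows that
$$\frac{P_{k+s}(x_k,x_{k+1})}{P_k(x_k,x_{k+1})}\longrightarrow1\quad(k\to+\infty)\quad\text{a.e., for every }s\in\mathbb Z.\tag{2}$$
For negative $s$, apply the positive case at $\sigma^{|s|}x$.

### 5.2 Inserting a cycle

A *cycle at $j$* is a path $c=c_0\dots c_\ell$ in $E$ with $\ell\ge1$ and $c_0=c_\ell=j$. It need not be simple. On $\{X_n=j\}$ define
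$$I_nx=I_{c,n}x=(\dots,x_n,c_1,\dots,c_\ell,x_{n+1},x_{n+2},\dots),$$
keeping the coordinates up to $n$ in place. This is a bijection onto the set where $c$ occurs at time $n$.

By the Markov property and $\sigma^\ell\mu\sim\mu$, we have $\mu(I_nB)=\int_B\delta_nr_n\,d\mu$, where
$$\delta_n=\delta_n(c)=\prod_{t=0}^{\ell-1}P_{n+t}(c_t,c_{t+1}),\qquad r_n(x)=\prod_{k\ge n}\frac{P_{k+\ell}(x_k,x_{k+1})}{P_k(x_k,x_{k+1})}.$$
Here $\delta_n>0$, $0<r_n<\infty$, and $r_n\to1$ a.e.

The first step is that the effect of an insertion on $m$ does not depend on where it is made.

**Proposition 3.** *For every cycle $c$ at $j$ there is a finite measurable function $F_c$ such that, for all $n$,*
$$f(I_nx)\,\delta_n\,r_n(x)=F_c(x)\quad\text{a.e. on }\{X_n=j\}.\tag{3}$$

The left side is the $\mu$-density of $B\mapsto m(I_nB)$. Almost every $x$ visits $j$, so we only have to prove that it is independent of the choice of $n$.

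#### Proof on $\Lambda^{\mathbb N}$

Here $m$ is ergodic, since invariant sets are tail events. We show that for each edge $ij$ there is a constant $G(i,j)$ with
$$m(iB)=G(i,j)\,m(B)\qquad(B\subset[j]).\tag{4}$$
This suffices. Splitting $B$ according to its first $n$ letters and iterating (4) gives
$$m(I_nB)=m(B)\prod_tG(c_t,c_{t+1})\qquad(B\subset\{X_n=j\}).$$

Fix the edge $ij$ and put $\beta_n=\mu(X_n=i\mid X_{n+1}=j)$. For $B\subset[j]$ with $0<m(B)<\infty$, put
$$\xi_n=1_B\circ\sigma^n,\qquad V_M=\sum_{n=1}^M\xi_n,\qquad R_M(B)=\frac1{V_M}\sum_{n=1}^M\beta_n\xi_n .$$

*Step 1: $R_M(B)\to m(iB)/m(B)$ in $\mu$-measure on $\{f>0\}$.*

The variable $D_n=\xi_n(1[X_n=i]-\beta_n)$ is $\mathcal G_n$-measurable, and $\mathbb E[D_n\mid\mathcal G_{n+1}]=0$. Fix $M$ and $k$, and let
$$\chi_n=1\Big[\sum_{t=n}^M\xi_t\le2^{k+1}\Big].$$
This is $\mathcal G_{n+1}$-measurable, so orthogonality gives
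$$\mathbb E\Big(\sum_{n\le M}\chi_nD_n\Big)^2\le\mathbb E\sum_{n\le M}\chi_n\xi_n\le2^{k+1}.$$
On $\{2^k\le V_M<2^{k+1}\}$ all $\chi_n$ equal 1. Apply Chebyshev's inequality and sum over $k\ge k_0$ to obtain
$$\mu\Big(V_M\ge2^{k_0},\ \Big|\sum_{n\le M}D_n\Big|>\varepsilon V_M\Big)\le4\cdot2^{-k_0}\varepsilon^{-2}.$$
Since $V_M\to\infty$ $m$-a.e., we get $V_M^{-1}\sum_{n\le M}D_n\to0$ in measure on $\{f>0\}$. Finally, $\xi_n1[X_n=i]=1_{iB}\circ\sigma^{n-1}$, so Hopf's ratio ergodic theorem gives the claim.

*Step 2: for each $s\ge1$, $(\beta_{n+s}-\beta_n)1[X_{n+1}=j]\to0$ a.e.*

Let $p$ be the normalization of $\mu\wedge\sigma^s\mu$, and put $\phi_n=\mathbb E[dp/d\mu\mid\mathcal G_n]$. This is a bounded reverse martingale tending to 1. In particular $\sum\mathbb E[(\phi_n-\phi_{n+1})^2\mid\mathcal G_{n+1}]<\infty$ a.e. Therefore
$$\big|p(X_n=i\mid\mathcal G_{n+1})-\mu(X_n=i\mid\mathcal G_{n+1})\big|\le\frac{\mathbb E[\,|\phi_n-\phi_{n+1}|\mid\mathcal G_{n+1}]}{\phi_{n+1}}\to0\quad\text{a.e.}$$
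The same holds with $\sigma^s\mu$ in place of $\mu$. Subtracting proves the claim.

*Step 3: if $B\subset A\subset[j]$ have finite positive $m$-measure, then $R_M(B)-R_M(A)\to0$ $m$-a.e. on $A$.*

The first return map $\sigma_A$ preserves $m_A=m(\cdot\mid A)$ and is ergodic. Let $n_k(x)$ be the successive return times, and put $a_k=\beta_{n_k}$. The gaps $n_{k+1}-n_k>L$ have frequency $m_A(n_1>L)$, which tends to 0 as $L\to\infty$. Along the gaps of length at most $L$, Step 2 gives $a_{k+1}-a_k\to0$. Thus
$$\frac1K\sum_{k\le K}|a_{k+1}-a_k|\to0 .$$
Summation by parts now gives
$$\frac1K\sum_{k\le K}a_k\,g(\sigma_A^kx)\to0\qquad m_A\text{-a.e.}$$
whenever $g=u-u\circ\sigma_A$ with $u$ bounded. Such $g$ are dense among the mean-zero functions in $L^1(m_A)$. Since $0\le a_k\le1$, Birkhoff's theorem extends the conclusion to all mean-zero $g$. Taking $g=1_B-m_A(B)$ proves the claim.

Steps 1 and 3 show that $m(iB)/m(B)$ is the same for all $B\subset[j]$ of finite positive measure. Since $m$ is σ-finite and $m(iB)\le m(B)$, equation (4) follows. ∎

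#### Proof on $\Lambda^{\mathbb Z}$

Fix $a<b$. For $x$ with $x_a=x_b=j$, put $y=I_ax$ and $y'=I_bx$. These sequences agree outside $[a,b+\ell]$. Inside that interval they use the same edges, with the same multiplicities. Put
$$\rho_n=\prod_{k=a}^{b+\ell-1}\frac{P_{k+n}(y'_k,y'_{k+1})}{P_{k+n}(y_k,y_{k+1})}.$$
The Radon–Nikodym derivative of $I_bI_a^{-1}$ at $y$ is $\rho_0$. So we must prove
$$f(y')\rho_0=f(y).\tag{5}$$
This is trivial if $f(y)=f(y')=0$. The argument below is symmetric in $y$ and $y'$, so assume $f(y)>0$. Insertions are nonsingular, so we may discard null sets of both $y$ and $y'$.

Define $\omega_n$ by $\mu(\sigma^{-n}B)=\int_B\omega_n\,d\mu$. The chain rule and the invariance of $m$ give
$$\rho_0\,\omega_n(y')=\rho_n\,\omega_n(y),\qquad (f\circ\sigma^{-n})\,\omega_n=f.\tag{6}$$
By conservativity, $f(\sigma^{-n}y)\le2f(y)$ for infinitely many $n\ge0$. Hence $\sum_{n\ge0}\omega_n(y)=\infty$.

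By the theorems of Lusin and Egorov, there are increasing compact sets $K_q$, with $\mu(K_q)\to1$, on each of which:

- $f$ is continuous, and its nonzero values are bounded away from 0;
- the convergence in (2) is uniform for each fixed $s$.

Apply Hopf's maximal ergodic theorem to the positive $L^1(\mu)$-isometry $g\mapsto\omega_1\,(g\circ\sigma^{-1})$ and the function $1_{K_q^c}-1/3$. Outside a set of $z$ of measure at most $3\mu(K_q^c)$, it gives
$$\sum_{n=0}^M\omega_n(z)1_{K_q^c}(\sigma^{-n}z)\le\frac12\sum_{n=0}^M\omega_n(z)1_{K_q}(\sigma^{-n}z)\quad\text{for all }M.\tag{7}$$
The exceptional sets decrease with $q$. So we can choose $q$ for which (7) holds at both $y$ and $y'$. Put
$$A=\{n\ge0:\sigma^{-n}y\in K_q\},\qquad A'=\{n\ge0:\sigma^{-n}y'\in K_q\}.$$
Match the edges in the numerator of $\rho_n$ with equal edges in the denominator. Matched edges are a bounded distance apart. The uniform convergence in (2) therefore gives $\rho_n\to1$ along $A\cup A'$.

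We claim that $A\cap A'$ is infinite. Suppose not. For a set $H$ of times, put
$$W_M(H)=\sum_{n\in H,\,n\le M}\omega_n(y),\qquad W'_M(H)=\rho_0\sum_{n\in H,\,n\le M}\omega_n(y').$$
For $H=A$ or $A'$, equation (6) shows that each of these is at most $3/2$ times the other, up to $O(1)$. Using (7) at $y'$ and then at $y$, we get
$$\begin{aligned}W_M(A)&\le\tfrac32W_M'(A)+O(1)\le\tfrac34W_M'(A')+O(1)\\&\le\tfrac98W_M(A')+O(1)\le\tfrac9{16}W_M(A)+O(1).\end{aligned}$$
But $W_M(A)\to\infty$, by (7) and the divergence of $\sum\omega_n(y)$. This contradiction proves the claim.

The distance between $\sigma^{-n}y$ and $\sigma^{-n}y'$ tends to 0, and $f(\sigma^{-n}y)>0$. Along $A\cap A'$, the choice of $K_q$ thus gives $f(\sigma^{-n}y')/f(\sigma^{-n}y)\to1$. By (6), this ratio equals $f(y')\rho_0/(f(y)\rho_n)$. Since $\rho_n\to1$ along these times, (5) follows. ∎

### 5.3 Insertion multiplies $m$ by a constant

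From here on we treat the one-sided and two-sided cases together.

**Lemma 4.** *Suppose the cycle $c$ at $j$ almost surely occurs at infinitely many times in a set $R\subset\mathbb N$. If $\mu(K)>0$, then $\mu(K\cap I_n^{-1}K)>0$ for some $n\in R$.*

*Proof.* By tail triviality we may assume that $R$ lies in one residue class modulo $\ell$. Shrink $K$ so that $r_n\ge1/2$ on $K$ for all $n\ge n_0$. Choose a cylinder $U$ of positive measure with $\mu(U\setminus K)\le\mu(U)/8$. Enlarge $n_0$ so that $U\in\mathcal F_{n_0}$, and discard the elements of $R$ below $n_0$.

Let $\tau$ be the first time in $R$ at which $c$ occurs. For $n\in R$ put
$$U_n=U\cap\{\tau\ge n,\ X_n=j\}.$$
Elements of $R$ are at least $\ell$ apart, so $U_n\in\mathcal F_n$. Consequently
$$I_nU_n=U\cap\{\tau=n\},\qquad\mu(U\cap\{\tau=n\}\mid\mathcal F_n)=\delta_n1_{U_n}.$$
So $V=\sum_{n\in R}\delta_n1_{U_n}$ has mean $\mu(U)$. The sum of its terms with index at least $n$ has conditional mean at most 1 given $\mathcal F_n$. Expanding the square gives $\mathbb EV^2\le2\mu(U)$. By Cauchy–Schwarz, $\mathbb E[V1_{U\setminus K}]\le\mu(U)/2$. Hence
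$$\sum_{n\in R}\mu\big(I_n(U_n\cap K)\big)\ge\tfrac12\mathbb E[V1_K]\ge\tfrac14\mu(U).$$
The sets on the left are disjoint subsets of $U$, so one of them meets $K$ in positive measure. ∎

Let $c$ be a cycle at $j$ with $m[c]>0$. Call $t\in[0,1]$ *essential* if, for every $\varepsilon>0$, the cycle $c$ almost surely occurs at infinitely many $n$ with $|\delta_n(c)-t|<\varepsilon$. By (1), compactness and tail triviality, an essential value exists.

We claim that $F_c=tf$ a.e. for every essential $t$. Let $(\alpha,\beta)$ be in the essential range of $(f,F_c)$, and let $\varepsilon>0$. For large $n_0$, the set
$$K=\Big\{|f-\alpha|<\varepsilon,\ |F_c-\beta|<\varepsilon,\ \sup_{n\ge n_0}|r_n-1|<\varepsilon\Big\}$$
has positive measure. Apply Lemma 4 with $R=\{n\ge n_0:|\delta_n-t|<\varepsilon\}$. It gives $n\in R$ and a point $x$ satisfying (3), with both $x$ and $I_nx$ in $K$. Letting $\varepsilon\to0$ in (3) yields $\beta=t\alpha$, as claimed.

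Since $f$ is not a.e. zero, there is exactly one essential value. Call it $\psi(c)$. Then
$$\delta_n(c)\to\psi(c)\ \text{ along the occurrences of }c,\ \text{a.s.},\tag{8}$$
$$m(I_{c,n}B)=\psi(c)\,m(B)\qquad(B\subset\{X_n=j\}).\tag{9}$$
Also $\psi(c)>0$, because $m[c]>0$.

In fact every path in $E$ has positive $m$-measure. To see this, suppose $m[uj]>0$ and $m[jv]>0$. By (1), $m[ucv]>0$ for some cycle $c$ at $j$. By (9), $m[ujv]>0$. Starting from edges, induction on the length proves the assertion. So (8) and (9) hold for all cycles, and every path almost surely occurs infinitely often.

### 5.4 The transition matrices converge

For a matrix $P$ and a path $w$, let $P(w)$ be the product of the entries of $P$ along $w$.

Given finitely many cycles, choose a path containing all of them. Let $n$ run through the occurrences of this path in a typical $x$. By (2) and (8), $P_n(c)\to\psi(c)$ for each of the given cycles. By compactness there is a stochastic matrix $P$, supported on $E$, with
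$$P(c)=\psi(c)\quad\text{for every cycle }c.\tag{10}$$
Every edge lies on a cycle, so $P$ is positive on all edges, and hence primitive. Let $\nu$ be its stationary Markov measure.

Let $\mathcal C_{jk}$ be the set of cycles at $j$ that start with the edge $jk$ and have no intermediate visit to $j$. By recurrence,
$$P(j,k)=\sum_{c\in\mathcal C_{jk}}P(c).\tag{11}$$

Let $\mu'$ be a weak limit point of the laws of $(X_n,X_{n+1},\dots)$ as $n\to+\infty$. It is shift-invariant, by Lemma 1(d) with $p=\sigma\mu$.

The probability that a cycle $c$ at $j$ occurs at time $n$ is $\mu_n(j)\delta_n(c)$. If $\mu'[c]>0$, then $c$ occurs infinitely often along the subsequence defining $\mu'$, with positive probability. By (8), $\mu'[c]=\mu'[j]P(c)$ in that case. So $\mu'[c]\le\mu'[j]P(c)$ for all cycles at $j$.

Sum this over $\mathcal C_{jk}$, using Poincaré recurrence for $\mu'$ and (11). We get $\mu'[jk]\le\mu'[j]P(j,k)$, and summing over $k$ forces equality. The one-letter marginal of $\mu'$ is therefore $P$-stationary, and $\mu'[jk]=\nu[jk]$. This holds for every limit point, so
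$$\mu_n(j)\to\nu[j],\qquad P_n\to P\qquad(n\to+\infty).\tag{12}$$

### 5.5 The measures $\mu$ and $\nu$ are equivalent

Let $w,w'$ be paths with $n$ letters, both from $i$ to $j$, and let $v$ be a path from $j$ to $i$. Concatenate paths at their common endpoints. To replace $w$ by $w'$ in positions $1,\dots,n$, insert the cycle $w'v$ at time 1, and then delete the cycle $vw$ at time $n$. By (9) and (10), this replacement multiplies $m$ by $P(w')/P(w)$.

It multiplies $\mu$ by the corresponding ratio of products of the $P_k$. Put
$$M_n(x)=\prod_{k=1}^{n-1}\frac{P(x_k,x_{k+1})}{P_k(x_k,x_{k+1})}.$$
Then $f/M_n$ is a.e. unchanged by all these replacements. So it is a.e. a function of $(x_k)_{k\le1}$ and $(x_k)_{k\ge n}$.

By Fubini's theorem, we can fix $(x_k)_{k\le1}$ so that this holds for all $n$ under the conditional law $\mu^*$ of the future, with $f$ finite and not a.s. zero. The measure $\mu^*$ is the law of $(X_k)_{k\ge1}$ given $X_1=x_1$. Modulo $\mu^*$, the set $\{f>0\}$ is a tail event, so it has full measure. Thus, $\mu^*$-a.s.,
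$$\log f=\log M_n+L_n,\qquad L_n\ \text{being $\mathcal G_n$-measurable}.$$

Let $\kappa_n(i)$ be a median of $L_n$ given $X_n=i$. By the Markov property, $\log M_n+\kappa_n(X_n)$ is a conditional median of $\log f$ given $\mathcal F_n$. Apply Lévy's zero–one law to the events $\{\log f\le q\}$ with $q$ rational. It shows that
$$\log M_n+\kappa_n(X_n)\to\log f\qquad\mu^*\text{-a.s.}$$

By (12), $M_{n+1}/M_n\to1$ uniformly. Hence $\kappa_{n+s}(X_{n+s})-\kappa_n(X_n)\to0$ a.s. for each fixed $s$. Choose $s$ such that all entries of $P^s$ are positive. By (12) and Lemma 1(d),
$$\mu^*(X_n=i,\ X_{n+s}=j)\to\nu[i]P^s(i,j)>0 .$$
So $\kappa_{n+s}(j)-\kappa_n(i)\to0$ for all $i,j$. Fixing a vertex $i_0$ and writing $\kappa_n=\kappa_n(i_0)$, we obtain
$$\log M_n+\kappa_n\to\log f\qquad\mu^*\text{-a.s.}\tag{13}$$

The sequence $M_n$ is a positive $\mu^*$-martingale, so it has a finite limit. By (13), $\kappa_n$ converges in $(-\infty,+\infty]$.

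Suppose $\kappa_n\to+\infty$, so that $M_n\to0$ a.s. Stop the martingale $(M_n/M_a)_{n\ge a}$ when it first exceeds 2. For large $a$, the stopped martingale is bounded by 3 and has mean 1. It tends to 0 on the event that it is never stopped. Therefore
$$\mu^*\Big(\sup_{n\ge a}M_n/M_a>2\Big)\ge\frac13\quad\text{for all large }a.$$
On the other hand, infinitely many $a$ satisfy $\kappa_a=\min_{n\ge a}\kappa_n$. Along these $a$, equation (13) gives $\sup_{n\ge a}M_n/M_a\to1$ a.s. This is a contradiction.

Hence $\lim M_n>0$ $\mu^*$-a.s. The laws of $(X_k)_{k\ge1}$ under $\mu$ and $\nu$ are therefore not singular, and by Lemma 1(c) they are equivalent. On $\Lambda^{\mathbb N}$ this says $\mu\sim\nu$.

On $\Lambda^{\mathbb Z}$, repeat the argument after reversing time. It shows that the left half of $\mu$ is equivalent to that of a stationary Markov measure $\nu'$ on the paths of $E$. In the original coordinates, inserting the reversed cycle is a map $\sigma^\ell I_{c,n}$. Since $m$ is invariant, this map also multiplies $m$ by $\psi(c)$. Thus
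$$\nu'[c]/\nu'[j]=\psi(c)=P(c)$$
for every cycle $c$ at $j$. By (11), $\nu'=\nu$. The two halves are independent given $X_1$, so again $\mu\sim\nu$.

### 5.6 Conclusion

We now have $m\ll\nu$, with $\nu$ an ergodic invariant probability. For $t>0$, the finite measure $m\wedge t\nu$ satisfies $\sigma(m\wedge t\nu)\le m\wedge t\nu$. It is therefore invariant, hence a multiple of $\nu$. So $\min(dm/d\nu,t)$ is constant for every $t$. Since $dm/d\nu$ is finite a.e., it is a finite constant. This proves that $m$ is finite.

Return to the original $\mu$ and $m$, normalize $m$, and put $f_k=\mathbb E_\mu[f\mid\mathcal F_k]$. Then $f_k\mu\to m$ in total variation. Under $f_k\mu$, the process $(X_k,X_{k+1},\dots)$ is a Markov chain. Under $m$, its law does not depend on $k$. That law is thus a limit of Markov laws. The Markov property consists of polynomial identities among cylinder probabilities, so it passes to the limit. Hence $m$ is a stationary Markov measure. ∎

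### Proof of Corollary D

By Theorem C and Poincaré recurrence, a nonzero conservative invariant $m\ll\mu$ exists exactly when $\nu\ll\mu$ for some stationary Markov measure $\nu$. Apply Theorem A with the roles of $\mu$ and $\nu$ exchanged. The condition $\nu_n(J_n)\to1$ forces $J_n\supset\{i:\nu[i]>0\}$ for large $n$, which gives the stated series. On $\Lambda^{\mathbb Z}$, apply this to each half.

For positive one-sided $\mu$, each of conditions (1)–(3) is equivalent to $\mu\sim\nu$ for a positive stationary Markov measure $\nu$. For (1) this is Theorem C. For (2) it follows from the description of intertwiners in §4. For (3), note that when $P$ has positive entries, $\sum\|P_n-P\|^2<\infty$ is equivalent to $\sum_{n,i}h_n(i)<\infty$. This is necessary by the preceding paragraph. It is sufficient by Theorem A, applied in both directions with $J_n=\Lambda$. ∎
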